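\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cd}{\xrightarrow{\mathrm{d}}}
\newcommand{\cp}{\xrightarrow{\mathrm{p}}}

\title{A short proof of the functional limit theorems for P\'olya urns with growing initial compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dean proved functional limit theorems for balanced P\'olya urns in which the initial number of balls and the number of draws both diverge. We give a short proof that covers every regime, under the same hypotheses, and expresses each limit as an explicit Wiener integral.

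After linear interpolation, the fluctuation of the urn is exactly the integral of a deterministic kernel against a bounded noise. One proposition reduces functional convergence to $L^2$ estimates on this kernel. Two computations, one for the linear and one for the logarithmic time scale, then give all the cases. No embedding in continuous time is needed, and the only probabilistic estimates we quote are the Azuma--Hoeffding inequality and Kolmogorov's tightness criterion.
\end{abstract}

\section{Introduction}

A P\'olya urn with $d$ colours is a Markov chain $(U(k))_{k\ge0}$ in $\mathbb Z^d_{\ge0}$, specified by weights $a=(a_1,\dots,a_d)'$ with $a_i>0$ and by random vectors $\xi_1,\dots,\xi_d\in\mathbb Z^d$. Given the past, colour $i$ is drawn with probability $a_iU(k)_i/(a\cdot U(k))$, and a fresh copy of $\xi_i$ is then added to $U(k)$. The urn is \emph{balanced} if there is a constant $S\neq0$ such that $a\cdot\xi_i=S$ almost surely for all $i$.

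For a fixed initial composition, the fluctuations are governed by the spectrum of the matrix $A=(a_j\E[\xi_{ji}])_{i,j=1}^d$. Two methods are classical. Athreya \& Karlin \cite{AK} and Janson \cite{J04} embed the urn in a branching process. Gouet \cite{Gouet}, Bai \& Hu \cite{BH} and Janson \cite{J20,J25} work with martingales in discrete time.

Here we consider a sequence $(U_n)_{n\ge1}$ of balanced urns with the same weights and replacement vectors, started from $U_n(0)=N\mu$. The probability vector $\mu$ is fixed, $N=N(n)\to\infty$, and $n$ sets the scale of the number of draws. Borovkov \cite{Borov} treated the urn that only adds balls of the colour drawn. Dean \cite{Dean} treated general balanced urns, in three regimes: \textbf{initial ball dominant} (IBD), where $n/N\to0$; \textbf{transitional} (TR), where $n/N\to1$; and \textbf{time step dominant} (TSD), where $n/N\to\infty$.

\subsection{Our Contribution}

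We give a new proof of the main theorem of \cite{Dean}, which is Theorem 3.1 both there and here. The same argument gives Theorem \ref{thm:comp} on Jordan components \cite[Theorem 3.15]{Dean}, including complex eigenvalues and the joint law of the limits. These limit theorems are due to Dean; our contribution is the proof and the direct formulas for the limits. We use no result of \cite{Dean}. That paper also contains theorems on branching processes, which we neither need nor reprove.

\subsection{Our Methods}

The only earlier proof we know is that of \cite{Dean}. It establishes limit theorems for the embedded branching process, using fourth moment bounds, a martingale functional central limit theorem and a central limit theorem with a random number of summands. It treats small, critical and large Jordan blocks by separate arguments. It then returns to the urn through a random time change, whose own fluctuations have to be found in each regime.

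We start instead from the identity \eqref{eq:voc}, which writes the fluctuation as $\int f\zeta$ with $f$ deterministic and $\zeta$ a bounded noise. The moments of such an integral are controlled by the $L^2$ norm of $f$. This one bound gives a law of large numbers that is uniform in time, and with it asymptotic normality. Applied to differences of kernels, it also gives tightness. For Theorem \ref{thm:main} the urn is never split into Jordan components.

Several ingredients are borrowed. Writing a balanced urn as a weighted sum of martingale differences is standard, and Janson \cite{J25} bounds its moments in this way; Lemma \ref{lem:moment} is an integral form of his bound. The weights in \cite{J20,J25} are matrix products whose asymptotics must be estimated, whereas interpolation gives us exact matrix powers. Integrals of the form $\int(t/u)^{H}\dd B(u)$ appear in the strong approximations of Zhang \& Hu \cite{ZH} for a fixed initial composition. Linearising around a deterministic flow is familiar from Kurtz \cite{Kurtz}. The second half of the proof of Lemma \ref{lem:gauss} is the classical characteristic function argument for the martingale central limit theorem (see \cite{HH}).

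\medskip\noindent
\textbf{Outline of the paper:} Section \ref{sec:prelim} fixes assumptions and notation, Section \ref{sec:results} states the results, and Section \ref{sec:heur} interprets them. The convergence criterion is proved in Section \ref{sec:tools} and applied in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

A prime denotes transposition and a dot over a letter denotes a derivative. We write $\|\cdot\|$ for the Euclidean or operator norm, and $r^M=\e^{M\log r}$ for a matrix $M$ and $r>0$. Constants $C$ may change from line to line. They may depend on the replacement structure, on $\mu$ and on the compact time interval under study, but not on $n$, which is always taken large.

\subsection{Assumptions}

All urns are balanced. The hypotheses of \cite{Dean} are:
\begin{itemize}
\item[(A1)] the $\xi_i$ have finite fourth moments;
\item[(A2)] $\xi_{ii}\ge-1$, and $\xi_{ij}\ge0$ for $j\ne i$, almost surely;
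\item[(A3)] the eigenvalue of $A$ with largest real part is positive (TSD regime only).
\end{itemize}
The next lemma collects known facts (compare \cite[Remark 2.5 and Appendix A]{J20}). It shows that (A1) is automatic and that (A3) means $S>0$.

\begin{lemma}\label{lem:basic}
Assume (A2).
\begin{enumerate}
\item[(i)] The $\xi_i$ are bounded, and $a'A=Sa'$.
\item[(ii)] For $s\ge0$, the matrix $\e^{(A-SI)s}$ has non-negative entries, satisfies $a'\e^{(A-SI)s}=a'$, and is bounded uniformly in $s$.
\item[(iii)] Every eigenvalue $\lambda\neq S$ of $A$ has $\re\lambda<S$, and all Jordan blocks of $S$ have size one.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $\xi_i$ are at least $-1$ and $a\cdot\xi_i=S$, so they are bounded. Also $(a'A)_j=a_j\E[a\cdot\xi_j]=Sa_j$. This proves (i).

Choose $\gamma$ such that $A+\gamma I$ has non-negative entries. Then so does $\e^{(A-SI)s}=\e^{-(S+\gamma)s}\e^{(A+\gamma I)s}$. This matrix fixes $a'$ by (i), so its $(i,j)$ entry is at most $a_j/a_i$. This proves (ii).

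If $Az=\lambda z$ with $z\neq0$, then $|\lambda+\gamma|\,|z|\le(A+\gamma I)|z|$ entrywise. Multiplying by $a'$ gives $|\lambda+\gamma|\le S+\gamma$, so $\re\lambda<S$ unless $\lambda=S$. A block of $S$ of size greater than one would contradict the boundedness in (ii).
\end{proof}

\subsection{Jordan spaces of the matrix $A$}

Fix a Jordan basis of $A$. Let $P_J$ be the projection onto the block $J$, let $P_\lambda$ be the sum of the $P_J$ with eigenvalue $\lambda$, and let $N_A$ be the nilpotent part of $A$. With $H=A/S$,
\begin{equation}\label{eq:jordan}
\e^{Hv}=\sum_\lambda\e^{\lambda v/S}\sum_{j=0}^{d-1}\frac{v^j}{S^jj!}N_A^jP_\lambda .
\end{equation}
When $S>0$, we write $\Lambda_s$, $\Lambda_c$ and $\Lambda_\ell$ for the sets of eigenvalues with real part less than, equal to and greater than $S/2$. These are called small, critical and large. We put $P_s=\sum_{\lambda\in\Lambda_s}P_\lambda$. If the largest block of $\lambda$ has size $m$, we put
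\[
Q_\lambda=\frac{N_A^{m-1}P_\lambda}{S^{m-1}(m-1)!}.
\]
Let $\Pi$ be the orthogonal projection onto $a^\perp$. This hyperplane is invariant under $A$, so $\Pi r^H\Pi=r^H\Pi$. If $S$ is simple, the rows of $P_S$ are multiples of $a'$, so $P_S\Pi=0$ and the term $\lambda=S$ disappears from $\e^{Hv}\Pi$.

\subsection{The covariance of one draw}

Let $\Delta=\{z\in[0,\infty)^d:a\cdot z=1\}$. If $U(k)/(a\cdot U(k))=z$, the next increment of the urn has mean $Az$ and covariance matrix
\[
V(z)=\sum_{i=1}^da_iz_i\E[\xi_i\xi_i']-(Az)(Az)'.
\]
Set $\beta=a\cdot\mu$. Let $b=\infty$ if $S>0$, and $b=-\beta/S$ if $S<0$. For $0\le u<b$, define
\[
p(u)=\beta^{-1}(1+Su/\beta)^{H-I}\mu,\qquad \Gamma(u)=V(p(u)).
\]
Lemma \ref{lem:basic}(ii), with $s=S^{-1}\log(1+Su/\beta)\ge0$, shows that $p(u)\in\Delta$. Hence $\Gamma$ is bounded, continuous and positive semidefinite. By balance $\Gamma a=0$, so $\Pi\Gamma^{1/2}=\Gamma^{1/2}$. If $S>0$, Lemma \ref{lem:basic}(iii) gives the limits $p(\infty)=P_S\mu/\beta$ and $\Gamma(\infty)=V(p(\infty))$.

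\section{Main Results}\label{sec:results}

Processes are indexed by $t$. Convergence in $D$ of an interval means Skorokhod convergence on each compact subinterval. Throughout, $B$ is a standard Brownian motion in $\mathbb R^d$, $L=\log(n/N)$, and
\[
F_n(x)=U_n(\lfloor x\rfloor)-N\Big(1+\frac{Sx}{\beta N}\Big)^{H}\mu .
\]
At $x=nt$ and $x=N(n/N)^t$, the subtracted term equals the centring $N\e^{AS^{-1}\ell_i(n,t)}\mu$ of \cite{Dean}, with $i=1$ and $i=2$ respectively.

\subsection{The functional limit theorem}

\begin{theorem}\label{thm:main}
Let $(U_n)$ be balanced urns as above, satisfying (A2), and let $n\to\infty$.

\medskip\noindent\textbf{(IBD)} If $n/N\to0$, then in $D[0,\infty)$,
\[
n^{-1/2}F_n(nt)\cd\Gamma(0)^{1/2}B(t),\qquad N^{-1}U_n(\lfloor nt\rfloor)\cp\mu .
\]
\textbf{(TR)} If $n/N\to1$, then in $D[0,b)$,
\[
N^{-1/2}F_n(nt)\cd\int_0^t\Big(\frac{\beta+St}{\beta+Su}\Big)^{H}\Gamma(u)^{1/2}\dd B(u),
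\qquad N^{-1}U_n(\lfloor nt\rfloor)\cp(1+St/\beta)^H\mu .
\]
\textbf{(TSD)} If $n/N\to\infty$ and $S>0$, the following limits hold in $D(0,\infty)$. In every case,
\begin{equation}\label{eq:lln}
N^{-1}(n/N)^{-t}\,U_n(\lfloor N(n/N)^t\rfloor)\cp(S/\beta)P_S\mu .
\end{equation}
\textbf{Small urns.} If $S$ is simple, $\Lambda_\ell=\{S\}$ and $\Lambda_c=\emptyset$, then
\[
n^{-1/2}F_n(nt)\cd\int_0^t(t/u)^H\Gamma(\infty)^{1/2}\dd B(u)=t^{1/2}Y_s(\log t),
\]
where $Y_s$ is a centred stationary Ornstein--Uhlenbeck process.

\medskip\noindent\textbf{Critical urns.} If $S$ is simple, $\Lambda_\ell=\{S\}$, $\Lambda_c=\{S/2\}$, and the largest block of $S/2$ has size $m$, then
\[
N^{-1/2}(n/N)^{-t/2}L^{-(m-1/2)}F_n(N(n/N)^t)\cd Q_{S/2}\int_0^t(t-u)^{m-1}\Gamma(\infty)^{1/2}\dd B(u).
\]
\textbf{Large urns with $S$ simple.} Suppose that $S$ is simple and that the largest real part in $\Lambda_\ell\setminus\{S\}$ is attained by a single, hence real, eigenvalue $\lambda$. If its largest block has size $m$, then
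\[
N^{-1/2}(n/N)^{-\lambda t/S}(Lt)^{-(m-1)}F_n(N(n/N)^t)\cd Q_\lambda\int_0^\infty(u+\beta/S)^{-\lambda/S}\Gamma(u)^{1/2}\dd B(u).
\]
\textbf{Large urns with $S$ non-simple.} If $S$ is not simple, then
\[
N^{-1/2}(n/N)^{-t}F_n(N(n/N)^t)\cd P_S\int_0^\infty(u+\beta/S)^{-1}\Gamma(u)^{1/2}\dd B(u).
\]
\end{theorem}

\subsection{Additional results on Jordan components}

Let $B_s$, $B_\ell$ and $B_\lambda$ ($\lambda\in\Lambda_c$, $\operatorname{Im}\lambda\ge0$) be independent Brownian motions. They are standard in $\mathbb R^d$, except that for non-real $\lambda$ we take $B_\lambda=(B^{(1)}+iB^{(2)})/\sqrt2$ with $B^{(1)},B^{(2)}$ independent and standard. Set $B_{\bar\lambda}=\overline{B_\lambda}$. For a block $J$ of size $m$ with eigenvalue $\lambda$, and for $1\le\kappa\le m$, put
\[
F_n^{J,\kappa}(t)=N^{-1/2}(n/N)^{-\lambda t/S}N_A^{m-\kappa}P_JF_n(N(n/N)^t),
\qquad Q_{J,\kappa}=\frac{N_A^{m-1}P_J}{S^{\kappa-1}(\kappa-1)!}.
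\]

\begin{theorem}\label{thm:comp}
Assume (A2), $S>0$ and $n/N\to\infty$. Jointly over all $J$ and $\kappa$, in $D(0,\infty)$,
\begin{align*}
n^{-1/2}P_sF_n(nt)&\cd\int_0^tP_s(t/u)^H\Gamma(\infty)^{1/2}\dd B_s(u),\\
L^{-(\kappa-1/2)}F_n^{J,\kappa}(t)&\cd Q_{J,\kappa}\int_0^t(t-u)^{\kappa-1}\Gamma(\infty)^{1/2}\dd B_\lambda(u)&&(\lambda\in\Lambda_c),\\
(Lt)^{-(\kappa-1)}F_n^{J,\kappa}(t)&\cd Q_{J,\kappa}\int_0^\infty(u+\beta/S)^{-\lambda/S}\Gamma(u)^{1/2}\dd B_\ell(u)&&(\lambda\in\Lambda_\ell).
\end{align*}
Moreover, for every $\varepsilon>0$,
\begin{equation}\label{eq:negl}
N^{-1/2}(n/N)^{-t/2}L^{-\varepsilon}P_sF_n(N(n/N)^t)\cp0\quad\text{in }D(0,\infty).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.16]{Dean} the limits are described through those of the branching process, corrected for the random clock. The noise of the branching process has covariance $\Gamma+(Ap)(Ap)'$, and the correction removes the second term. The formulas above give the outcome directly.
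\end{remark}

\begin{example}[Sampling without replacement]
Take $a_i=1$ and $\xi_i=-e_i$. Then $S=-1$, $H=I$ and $\Gamma\equiv\operatorname{diag}(\mu)-\mu\mu'$. The TR limit is the Brownian bridge $(1-t)\int_0^t(1-u)^{-1}\Gamma^{1/2}\dd B(u)$, $0\le t<1$.
\end{example}

\section{Heuristic interpretation of the main results}\label{sec:heur}

This section is not used in the proofs. Draw number $y$ makes an error with covariance close to $\Gamma(y/N)$, and later draws amplify this error by the $H$-th power of the growth in total mass. In the IBD regime the mass hardly changes, so the errors simply add up. In the TR regime the amplification is of order one.

In the TSD regime, an error in the direction of an eigenvalue $\lambda$ contributes to the variance in proportion to $(y+\beta N/S)^{-2\re\lambda/S}$. For small $\lambda$ the latest draws dominate, and only $\Gamma(\infty)$ is seen. For large $\lambda$ the first $O(N)$ draws dominate, so the limit does not depend on $t$. For critical $\lambda$ all logarithmic scales in between contribute.

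\section{Preliminaries for the proofs}\label{sec:tools}

We drop the index $n$ where possible. The total mass after $k$ draws is $w(k)$, where
\[
w(x)=\beta N+Sx .
\]
If $S>0$, the variables $x,y$ range over $[0,\infty)$. If $S<0$, they range over $[0,\lfloor b_0N\rfloor]$, where $b_0<b$ is fixed and large enough to cover the times under study. On this range the urn is non-empty, and
\begin{equation}\label{eq:w}
w\ge N/C,\qquad\int w(y)^{-2}\dd y\le C/N,\qquad\Big|\log\frac{w(x)}{w(y)}\Big|\le\frac{C|x-y|}{N}.
\end{equation}

\subsection{An exact formula for the fluctuations}

Extend $U$ to real times by linear interpolation, and put $q=U/w\in\Delta$. Let $(\mathcal F_k)$ be the natural filtration. The vectors
\[
\eta_k=U(k)-U(k-1)-Aq(k-1)
\]
are bounded martingale differences, with $\E[\eta_k\eta_k'\mid\mathcal F_{k-1}]=V(q(k-1))$. For non-integer $y$, define the noise
\[
\zeta(y)=\dot U(y)-Aq(y).
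\]
Balance gives $a\cdot\zeta=S-S=0$, so $\zeta=\Pi\zeta$. Since $\dot q=(\dot U-Sq)/w$ and $\dot U$ is bounded,
\begin{equation}\label{eq:cell}
\|q(y)-q(k-1)\|+\|\zeta(y)-\eta_k\|\le C/w(y)\qquad(k-1<y<k).
\end{equation}
The derivative of $w^{-H}U$ is $w^{-H}(\dot U-AU/w)=w^{-H}\zeta$. Integrating gives
\begin{equation}\label{eq:voc}
X(x):=U(x)-N\Big(\frac{w(x)}{w(0)}\Big)^H\mu=\int_0^x\Big(\frac{w(x)}{w(y)}\Big)^H\Pi\,\zeta(y)\dd y .
\end{equation}
We have $\|X-F_n\|\le C$, and every normalising factor in Section \ref{sec:results} tends to zero locally uniformly in $t$. It therefore suffices to prove the fluctuation results for the continuous process $X$, in the uniform topology on compact intervals.

\subsection{Integrals against the noise}

For a deterministic matrix-valued $f\in L^2$ with bounded support, write
\[
W(f)=\int f(y)\zeta(y)\dd y,\qquad\|f\|_2^2=\int\|f(y)\|^2\dd y .
\]

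\begin{lemma}\label{lem:moment}
For every $r\ge1$, we have $\E\|W(f)\|^r\le C_r\|f\|_2^r$. Consequently, uniformly in $x$,
\begin{equation}\label{eq:unif}
\E\|q(x)-p(x/N)\|\le CN^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_k=\int_{k-1}^kf$, so that $\sum_k\|f_k\|^2\le\|f\|_2^2$. By \eqref{eq:cell}, the Cauchy--Schwarz inequality and \eqref{eq:w},
\begin{equation}\label{eq:sum}
\Big\|W(f)-\sum_kf_k\eta_k\Big\|\le C\int\frac{\|f(y)\|}{w(y)}\dd y\le CN^{-1/2}\|f\|_2 .
\end{equation}
The Azuma--Hoeffding inequality \cite{Azuma} states that a sum of real martingale differences, bounded by constants $c_k$, exceeds $z$ in absolute value with probability at most $2\exp(-z^2/(2\sum c_k^2))$. Apply it to each real coordinate of $\sum f_k\eta_k$ with $c_k=C\|f_k\|$, and integrate the tail. This gives the moment bound.

By \eqref{eq:voc}, $q(x)-p(x/N)=X(x)/w(x)=W(f)$ with
\[
f(y)=w(y)^{-1}\big(w(x)/w(y)\big)^{H-I}\Pi\,\one_{y\le x}.
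\]
Lemma \ref{lem:basic}(ii), with $s=S^{-1}\log(w(x)/w(y))\ge0$, gives $\|f(y)\|\le C/w(y)$. Hence $\|f\|_2\le CN^{-1/2}$ by \eqref{eq:w}.
\end{proof}

A \emph{kernel with horizon $x$} is a function $f(y)=Kw(y)^{-H}\Pi\,\one_{y\le x}$, where $K$ is a constant matrix or row vector. By \eqref{eq:voc}, the product of any constant matrix with $X(x)$ is $W(f)$ for such a kernel.

\begin{lemma}\label{lem:gauss}
Let $f_n$ be the sum of a fixed number of real row-vector kernels, whose $L^2$ norms are bounded and whose horizons tend to infinity. Then
\[
\E\,\e^{iW(f_n)}-\exp\Big(-\frac12\int f_n(y)\Gamma(y/N)f_n(y)'\dd y\Big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $f$ be one of the kernels, with horizon $x$. For $y,z\le x$ we have $f(z)=f(y)(w(y)/w(z))^H\Pi$. So \eqref{eq:w} gives
\[
\|f(z)-f(y)\|\le C\|f(y)\|\,|z-y|/N\qquad\text{if }|z-y|\le N .
\]
In particular $\|f(z)\|^2\le C\|f(y)\|^2$. Averaging this over $y$ in an interval of length $\min(x,N)$ containing $z$ gives $\|f\|_\infty^2\le C\|f\|_2^2/\min(x,N)\to0$. The step function $f(\lceil y\rceil)$ is within $C\|f\|_2/N+\|f\|_\infty\to0$ of $f$ in $L^2$; the second term accounts for the unit interval containing $x$.

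By Lemma \ref{lem:moment} and the boundedness of $\Gamma$, we may therefore assume that $f_n$ takes a constant value $h_k$ on each $(k-1,k]$, with $\sum\|h_k\|^2\le C$ and $\max\|h_k\|\to0$. By \eqref{eq:sum}, we may replace $W(f_n)$ with $\sum h_k\eta_k$.

Put $\sigma_k^2=\int_{k-1}^kh_k\Gamma(y/N)h_k'\dd y\ge0$. As $V$ is Lipschitz on $\Delta$, \eqref{eq:cell} and \eqref{eq:unif} give
\[
\E\big|h_kV(q(k-1))h_k'-\sigma_k^2\big|\le CN^{-1/2}\|h_k\|^2 .
\]
Expanding both exponentials by Taylor's formula, we obtain
\[
\E\big|\E[\e^{ih_k\eta_k}\mid\mathcal F_{k-1}]-\e^{-\sigma_k^2/2}\big|\le C\|h_k\|^2\big(N^{-1/2}+\|h_k\|\big)=:\epsilon_k .
\]
Thus $\phi_k=\E\exp(i\sum_{j\le k}h_j\eta_j)$ satisfies $|\phi_k-\e^{-\sigma_k^2/2}\phi_{k-1}|\le\epsilon_k$. By induction, $|\phi_k-\exp(-\frac12\sum_{j\le k}\sigma_j^2)|\le\sum_j\epsilon_j$, and this sum tends to zero.
\end{proof}

\subsection{A criterion for functional convergence}

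\begin{proposition}\label{prop:crit}
Let $T$ be a compact interval, and let $Z_n(t)=W(f_n(t,\cdot))$, $t\in T$, be continuous processes. For each $t$, assume that the $f_n(t,\cdot)$ are real kernels which either vanish or have horizons tending to infinity. Suppose that, for some $\gamma>0$ and all $t_1,t_2\in T$:
\begin{enumerate}
\item[(a)] $\|f_n(t_1,\cdot)\|_2\le C$ and $\|f_n(t_1,\cdot)-f_n(t_2,\cdot)\|_2^2\le C|t_1-t_2|^\gamma$;
\item[(b)] $\int f_n(t_1,y)\Gamma(y/N)f_n(t_2,y)'\dd y\to\Sigma(t_1,t_2)$.
\end{enumerate}
Then $Z_n$ converges in distribution, in the uniform topology, to a continuous centred Gaussian process with covariance $\Sigma$.

Finitely many such processes converge jointly to a Gaussian limit if the integrals in (b) converge for every pair of them. Complex kernels are allowed if these integrals also converge with the second kernel conjugated.
\end{proposition}

\begin{proof}
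Kolmogorov's criterion \cite[Corollary 16.9]{Kall} states that continuous processes are tight if their values at one time are tight and $\E\|Z_n(t_1)-Z_n(t_2)\|^r\le C|t_1-t_2|^{1+\delta}$ for some $r,\delta>0$. Both conditions follow from (a) and Lemma \ref{lem:moment} with $r>2/\gamma$.

Any linear combination of coordinates at finitely many times has the form considered in Lemma \ref{lem:gauss}. So (b) gives convergence of the finite-dimensional distributions. The same argument applies to several processes at once. The real and imaginary parts of a complex kernel are real kernels, which covers the complex case.
\end{proof}

We shall check (a) and (b) after a \emph{substitution} $y=y_n(u)$. By this we mean that $f_n$ is replaced by
\[
g_n(t,u)=\dot y_n(u)^{1/2}f_n(t,y_n(u)),
\]
and $\Gamma(y/N)$ by $\Gamma(y_n(u)/N)$. This changes none of the quantities in (a) and (b). If $g_n(t,\cdot)\to g(t,\cdot)$ in $L^2$ and $\Gamma(y_n(u)/N)\to\widetilde\Gamma(u)$ almost everywhere on the support of $g(t,\cdot)$, then (b) holds, because $\Gamma$ is bounded. The limit process is then
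\begin{equation}\label{eq:limit}
\int g(t,u)\widetilde\Gamma(u)^{1/2}\dd B(u).
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:comp}}\label{sec:proofs}

Fix a compact subinterval $T$ of the time domain. We study $RX$ for a fixed matrix $R$ that commutes with $A$. For Theorem \ref{thm:main} only $R=I$ is needed.

\subsection{The linear time scale: IBD, TR and small urns}\label{sec:lin}

In the IBD and TR regimes take $R=I$. In the TSD regime assume that, for some $0\le\theta<1/2$,
\begin{equation}\label{eq:small}
\|Rr^H\Pi\|\le Cr^\theta\qquad(r\ge1).
\end{equation}
For a small urn this holds with $R=I$, by \eqref{eq:jordan} and $P_S\Pi=0$.

After the substitution $y=nu$, the kernel of $n^{-1/2}RX(nt)$ is
\[
g_n(t,u)=R\Big(\frac{w(nt)}{w(nu)}\Big)^H\Pi\,\one_{u\le t}.
\]
For $0<u\le t$ we have the following limits and bounds.
\[
\begin{array}{l|ccc}
 &\text{IBD}&\text{TR}&\text{TSD}\\ \hline
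\lim w(nt)/w(nu)&1&(\beta+St)/(\beta+Su)&t/u\\
\lim\Gamma(nu/N)&\Gamma(0)&\Gamma(u)&\Gamma(\infty)\\
\text{bound on }\|g_n(t,u)\|&C&C&C(t/u)^\theta
\end{array}
\]
The first two bounds follow from \eqref{eq:w}. The third follows from \eqref{eq:small} and $1\le w(nt)/w(nu)\le t/u$. All three are square integrable on $(0,t)$. So $\|g_n(t,\cdot)\|_2\le C$, and dominated convergence gives (b).

Let $t_1<t_2$ in $T$, and put $r=w(nt_2)/w(nt_1)$. Then $|\log r|\le C(t_2-t_1)$. In the first two regimes this is \eqref{eq:w}; in the third it holds because $1\le r\le t_2/t_1$ and $0\notin T$. For $u\le t_1$,
\[
g_n(t_2,u)-g_n(t_1,u)=(r^H-I)g_n(t_1,u),
\]
while $\|g_n(t_2,u)\|\le C$ for $t_1<u\le t_2$. Hence (a) holds with $\gamma=1$.

Proposition \ref{prop:crit} and \eqref{eq:limit} now give the three fluctuation limits. (In the TR regime $n^{-1/2}\sim N^{-1/2}$.) For small urns, the change of variable $u=\e^v$ shows that $Y_s$ has the law of
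\[
t\mapsto\int_{-\infty}^t\e^{(H-I/2)(t-v)}\Gamma(\infty)^{1/2}\dd B(v),
\]
which is a stationary Ornstein--Uhlenbeck process in $a^\perp$.

In the IBD and TR regimes it follows that $N^{-1}F_n(nt)\cp0$. The limits for $N^{-1}U_n(\lfloor nt\rfloor)$ are therefore those of $(1+Snt/\beta N)^H\mu$, as claimed.

\subsection{The logarithmic time scale: critical and large urns}\label{sec:log}

Now $S>0$, $L\to\infty$, and $t_0=\min T>0$. Put $c=\beta/S$. Assume that, for some $\rho$ with $\re\rho\ge1/2$, some $m\ge1$ and some $\delta>0$,
\begin{equation}\label{eq:G}
G(v):=\e^{-\rho v}R\,\e^{Hv}\Pi=Q\Pi\,v^{m-1}+\sum_{j=0}^{m-2}M_jv^j+\mathcal E(v),
\qquad\|\mathcal E(v)\|+\|\dot{\mathcal E}(v)\|\le C\e^{-\delta v},
\end{equation}
for $v\ge0$, where $Q$ and the $M_j$ are constant matrices. By \eqref{eq:jordan}, this holds with $R=I$ in two situations:
\begin{itemize}
\item for critical urns ($\lambda=S/2$) and for large urns with $S$ simple, with $\rho=\lambda/S$ and $Q=Q_\lambda$, since $P_S\Pi=0$;
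\item for every urn, with $\rho=1$, $m=1$ and $Q=P_S$, by Lemma \ref{lem:basic}(iii).
\end{itemize}

We work at the times $x_n(t)=N(\e^{Lt}-c)$, for which $w(x_n(t))=SN\e^{Lt}$. This is enough. Indeed $N(n/N)^t=x_n(t_n)$ with $t_n=t+L^{-1}\log(1+c\e^{-Lt})$, and $L(t_n-t)\to0$ locally uniformly on $(0,\infty)$. So replacing $t$ by $t_n$ affects neither the normalisation nor a continuous limit. Define
\[
Z_n(t)=N^{-1/2}\e^{-\rho Lt}L^{1-m}RX(x_n(t)),\qquad G_n(s)=L^{1-m}G(Ls)\one_{s\ge0}.
\]
After the substitution $y=x_n(v)$, where $v\ge v_0:=L^{-1}\log c$, the kernel of $Z_n(t)$ is
\begin{equation}\label{eq:kernel}
g_n(t,v)=G_n(t-v)\,L^{1/2}\e^{-(\rho-1/2)Lv}.
\end{equation}
By \eqref{eq:G}, for $s>0$ in any bounded set,
\begin{equation}\label{eq:Gn}
\|G_n(s)\|\le C,\qquad\|\dot G_n(s)\|\le C(1+L\e^{-\delta Ls}),
\end{equation}
and $G_n(s)\to Q\Pi s^{m-1}$ locally uniformly on $(0,\infty)$. In particular, the total variation of $G_n$ on a bounded interval, including its jump at $0$, is at most $C$. Bound one factor of the square below by $C$ and the other by the variation between $t_1-v$ and $t_2-v$. Fubini's theorem then gives
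\begin{equation}\label{eq:shift}
\int_{v_0}^\infty\|G_n(t_2-v)-G_n(t_1-v)\|^2\dd v\le C|t_2-t_1|\qquad(t_1,t_2\in T).
\end{equation}

\medskip\noindent\textbf{Case $\rho=1/2+i\omega$ with $\omega$ real.} The kernel of $L^{-1/2}Z_n(t)$ is $G_n(t-v)\e^{-i\omega Lv}$, so (a) follows from \eqref{eq:Gn} and \eqref{eq:shift}. By bounded convergence,
\begin{equation}\label{eq:critlim}
G_n(t-v)\one_{v\ge v_0}\to Q\Pi(t-v)^{m-1}\one_{0\le v\le t}\quad\text{in }L^2(\mathrm dv).
\end{equation}
Also $\Gamma(x_n(v)/N)\to\Gamma(\infty)$ for $v>0$. With $\omega=0$, Proposition \ref{prop:crit} and \eqref{eq:limit} give the result for critical urns.

\medskip\noindent\textbf{Case $\re\rho>1/2$.} Put $\alpha=2\re\rho-1>0$. By \eqref{eq:kernel}, the squared increment in (a) is the integral in \eqref{eq:shift} with the extra weight $L\e^{-\alpha Lv}$. On $v\ge t_0/2$ this weight is bounded, and \eqref{eq:shift} applies. On $v_0\le v\le t_0/2$ the weight has total mass at most $c^{-\alpha}/\alpha$, and $\|G_n(t_2-v)-G_n(t_1-v)\|\le C|t_2-t_1|$ by \eqref{eq:Gn}. This gives the increment bound in (a), with $\gamma=1$.

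For the remaining conditions, use the substitution $y=Nu$ instead. The kernel of $Z_n(t)$ becomes
\[
G_n\big(t-L^{-1}\log(u+c)\big)(u+c)^{-\rho},\qquad u\ge0 .
\]
It is dominated by the square integrable function $C(u+c)^{-\re\rho}$, and it converges pointwise to $t^{m-1}Q\Pi(u+c)^{-\rho}$. Proposition \ref{prop:crit} therefore gives
\begin{equation}\label{eq:largelim}
t^{1-m}Z_n(t)\cd Q\int_0^\infty(u+c)^{-\rho}\Gamma(u)^{1/2}\dd B(u).
\end{equation}
This proves both results for large urns.

Finally, \eqref{eq:largelim} with $\rho=1$ and $m=1$ holds for every urn. Hence $N^{-1}\e^{-Lt}F_n(N\e^{Lt})\cp0$. The centring term divided by $N\e^{Lt}$ equals $(S+\beta\e^{-Lt})\,p(\e^{Lt})$, which tends to $Sp(\infty)=(S/\beta)P_S\mu$ uniformly on $T$. This is \eqref{eq:lln}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

By \eqref{eq:jordan}, $R=P_s$ satisfies \eqref{eq:small}. Likewise $R=N_A^{m-\kappa}P_J$ satisfies \eqref{eq:G}, with $\rho=\lambda/S$, with $\kappa$ in place of $m$, and with $Q=Q_{J,\kappa}$. Sections \ref{sec:lin} and \ref{sec:log} thus give (a) for every component. They also give (b) for the small component, and for any pair of large components, since the latter share the substitution $y=Nu$. Two kinds of pairs remain.

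\medskip\noindent\textbf{Two critical components.} Let $\omega_1,\omega_2$ be the imaginary parts of their values of $\rho$. By \eqref{eq:critlim}, the integrand in (b) is an $L^1$-convergent function of $v$ multiplied by $\e^{-i(\omega_1+\omega_2)Lv}$. If the second kernel is conjugated, the factor is $\e^{-i(\omega_1-\omega_2)Lv}$. By the Riemann--Lebesgue lemma the limit is zero unless the frequency vanishes, in which case it is given by \eqref{eq:critlim}. These are the covariances of the stated integrals against the $B_\lambda$.

\medskip\noindent\textbf{Components of different types.} Fix the times and use the substitution $y=x_n(v)$ for all kernels. For some $\delta>0$, the normalised large, critical and small kernels are bounded respectively by
\[
CL^{1/2}\e^{-\delta L|v|},\qquad C,\qquad CL^{1/2}\e^{-\delta L|v-1|}.
\]
The first two bounds follow from \eqref{eq:kernel} and $Lv\ge\log c$. The third follows from \eqref{eq:small}, because $1\le w(nt)/w(x_n(v))\le C\e^{L(1-v)}$ on the support of the kernel. The product of any two of these bounds has integral $O(L^{-1/2})$. So the cross-covariances tend to zero, and Proposition \ref{prop:crit} gives the joint limit.

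\medskip\noindent\textbf{Proof of \eqref{eq:negl}.} We may assume $\varepsilon\le1/2$. In \eqref{eq:G} take $R=P_s$, $\rho=1/2$ and $m=1$, so that $G=\mathcal E$. The kernel of $L^{-\varepsilon}Z_n(t)$ is $L^{1/2-\varepsilon}G_n(t-v)$, and its squared $L^2$ norm is at most $CL^{-2\varepsilon}$. By this bound and \eqref{eq:shift}, its squared increments are at most
\[
CL^{1-2\varepsilon}\min(L^{-1},|t_2-t_1|)\le C|t_2-t_1|^{2\varepsilon}.
\]
Proposition \ref{prop:crit} applies with $\Sigma=0$. \qed

\end{document}
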